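\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\def\bbz{\mathbb{Z}}
\def\bbq{\mathbb{Q}}
\def\bbr{\mathbb{R}}
\def\calC{\mathcal{C}}
\def\GL{\mathrm{GL}}
\def\fix{\mathrm{Fix}}
\def\x{\times}
\def\bs{\backslash}

\begin{document}

\title[Maximal finite subgroups of crystallographic groups]
{Maximal finite subgroups of crystallographic groups and Lebedeva's bound at the primes $p\ge5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebedeva conjectured that an $n$-dimensional crystallographic group has at most $2^n$ conjugacy classes of maximal finite subgroups. We prove this bound for the maximal finite $p$-subgroups of every crystallographic group, for every prime $p\ge5$. More precisely, for odd $p$ a virtually polycyclic group of Hirsch length $n$ has at most $p^{p^2n/(p-1)^3}$ classes of maximal finite $p$-subgroups, and the exponent is asymptotically sharp as $p\to\infty$. We also prove the conjecture itself when the point group is nilpotent with abelian Sylow $2$- and $3$-subgroups, and we reduce the general nilpotent case to the primes $2$ and $3$. The conjecture remains open in full generality. The proofs rest on an averaging formula over a coset of the point group.
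\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Throughout the paper a \emph{crystallographic group} of dimension $n$ is a discrete cocompact group $\Gamma$ of isometries of $\bbr^n$. Its translations form a lattice $L$, and the finite group $G=\Gamma/L$ of linear parts is its \emph{point group}. Every finite subgroup of $\Gamma$ fixes a point. The conjugacy classes of maximal finite subgroups therefore correspond to the minimal strata of the flat orbifold $\Gamma\bs\bbr^n$. We write $M(\Gamma)$ for their number. For a prime $p$ we write $M_p(\Gamma)$ for the number of conjugacy classes of maximal finite $p$-subgroups. Both numbers make sense, and are finite, for all virtually polycyclic groups.

The group generated by the reflections in the faces of the $n$-cube has $M(\Gamma)=2^n$. Lebedeva \cite[Conjecture~8.2]{Le} conjectured that this is the largest possible value:
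\begin{equation}\label{conj}
M(\Gamma)\le 2^n.\tag{L}
\end{equation}
The problem also appears in Petrunin's collection \cite[Section~5]{Pet}, and it is stated as open in the lectures \cite{KLP}.

The evidence for \eqref{conj} comes from metric geometry. Danzer and Gr\"unbaum \cite{DG} proved that a subset of $\bbr^n$ which spans no obtuse angle has at most $2^n$ points. Perelman \cite{Per} adapted their volume argument to the extremal points of nonnegatively curved Alexandrov spaces, and Lebedeva \cite{Le} classified the spaces for which equality holds. This gives the bound $2^n$ for those maximal finite subgroups which fix exactly one point. It does not apply to subgroups which fix an affine subspace of positive dimension. For these, the results of Fujioka \cite{Fu} on extremal subsets give a bound depending only on $n$, but a crude one, as noted in \cite{Pet}. For lattices in semisimple Lie groups the corresponding count was studied by Samet \cite{Sa}.

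Here we approach \eqref{conj} one prime at a time. We prove that for every odd prime $p$ and every virtually polycyclic group $\Gamma$ of Hirsch length $n$,
$$
M_p(\Gamma)\le c_p^{\,n},\qquad c_p=p^{\,p^2/(p-1)^3}.
$$
We have $c_p\le c_5<1.88$ for $p\ge5$. So Lebedeva's bound holds for the maximal finite $p$-subgroups of all crystallographic groups, whatever their point group, for every $p\ge5$. There are examples with $M_p(\Gamma)=p^{\lfloor n/(p-1)\rfloor}$, so the exponent of $c_p$ is correct up to the factor $p^2/(p-1)^2$. We also prove \eqref{conj} itself for every nilpotent point group whose Sylow $2$- and $3$-subgroups are abelian. This includes all nilpotent groups of order prime to $6$, with no restriction on the nilpotency class or on the degrees of the irreducible constituents.

We do not prove \eqref{conj} in general. Our estimate is too weak for non-abelian $2$-groups and $3$-groups, and for non-nilpotent point groups it controls only the $p$-subgroups.

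The paper is organized as follows. In Section~\ref{Ext} we study how $M(\Gamma)$ behaves in extensions and reduce to point groups which are irreducible over $\bbq$. In Section~\ref{Irr} we treat a cyclic Sylow $p$-subgroup directly, and show that a non-cyclic one cuts the space into $p$ blocks which the lattice glues together only modulo $p$. Section~\ref{Av} contains the main step, an averaging formula which bounds the number of maximal finite subgroups that permute the blocks. The bound for $M_p(\Gamma)$ is proved in Section~\ref{pLocal}, and the results on nilpotent point groups in Section~\ref{Nilp}.

\section{Maximal finite subgroups and group extensions}\label{Ext}

A virtually polycyclic group has a normal poly-$\bbz$ subgroup of finite index, and it has only finitely many conjugacy classes of finite subgroups \cite[Chapters~1 and~8]{Se}. In particular, every finite subgroup lies in a maximal one. The trivial subgroup counts as maximal when the group is torsion free.

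We use the following notation for a crystallographic group $\Gamma$. The linear part of $\gamma\in\Gamma$ is $\bar\gamma\in G$, and $\bar F$ is the image in $G$ of a subgroup $F$. For $H\subset G$, the preimage of $H$ in $\Gamma$ is $\Gamma_H$. We put $V=L\otimes\bbq$, and call $\Gamma$ \emph{irreducible} if $V$ is an irreducible $\bbq G$-module. The stabilizer of a point $x\in\bbr^n$ is finite. Hence a maximal finite subgroup is the full stabilizer of each of its fixed points.

Let $\calC$ be a class of finite groups which is closed under passing to subgroups and quotients. Denote by $\mu_\calC(n)$ the largest value of $M(\Gamma)$ over the $n$-dimensional crystallographic groups with point group in $\calC$. It is finite by Bieberbach's theorems, and $\mu_\calC(0)=1$.

The first lemma is a standard observation; compare the treatment of products in \cite{Sa}.

\begin{Lemma}\label{ext}
Let $\varphi:\Gamma\to\Delta$ be an epimorphism of virtually polycyclic groups, and let $\Phi_1,\dots,\Phi_k$ represent the conjugacy classes of maximal finite subgroups of $\Delta$. Then
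$$
M(\Gamma)\le\sum_{j=1}^k M(\varphi^{-1}(\Phi_j)).
$$
In particular, $M(\Gamma)\le M(\Delta)$ if $\ker\varphi$ is finite.
\end{Lemma}

\begin{proof}
A maximal finite subgroup of $\Gamma$ has a conjugate in some $\varphi^{-1}(\Phi_j)$, and this conjugate is a maximal finite subgroup of $\varphi^{-1}(\Phi_j)$. Subgroups which are conjugate in $\varphi^{-1}(\Phi_j)$ are conjugate in $\Gamma$.
\end{proof}

\begin{Lemma}\label{va}
If a group $\Lambda$ has a normal subgroup $L\cong\bbz^k$ with $\Lambda/L\in\calC$, then $M(\Lambda)\le\mu_\calC(k)$.
\end{Lemma}

\begin{proof}
Since $H^2(\Lambda/L;L\otimes\bbr)=0$, the action of $L$ on $L\otimes\bbr$ by translations extends to an affine action of $\Lambda$. This action preserves a Euclidean metric and has finite kernel. Its image is a crystallographic group whose point group is a quotient of $\Lambda/L$. Now apply Lemma~\ref{ext}.
\end{proof}

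\begin{Prop}\label{red}
Let $\Gamma$ be an $n$-dimensional crystallographic group with point group $G\in\calC$, and let $W\subset V$ be a $\bbq G$-submodule of codimension $d$. Then the group $\Delta$ induced by $\Gamma$ on $\bbr^n/(W\otimes\bbr)$ is a $d$-dimensional crystallographic group, its point group is the image of $G$ in $\GL(V/W)$, and
$$
M(\Gamma)\le M(\Delta)\,\mu_\calC(n-d)\le\mu_\calC(d)\,\mu_\calC(n-d).
$$
\end{Prop}

\begin{proof}
Because $W$ is rational, the image of $L$ in $\Delta$ is a lattice of rank $d$, and it has finite index in $\Delta$. This gives the first two claims. The preimage in $\Gamma$ of a finite subgroup of $\Delta$ meets $L$ in $L\cap W\cong\bbz^{n-d}$, and its quotient by $L\cap W$ embeds in $G$. The inequality follows from Lemmas~\ref{ext} and~\ref{va}.
\end{proof}

The same argument passes from crystallographic groups to virtually polycyclic groups.

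\begin{Prop}\label{poly}
Assume that $\mu_\calC(k)\le c^k$ for all $k$. Let $\Gamma$ have a normal poly-$\bbz$ subgroup $N$ of Hirsch length $n$ with $\Gamma/N\in\calC$. Then $M(\Gamma)\le c^n$.
\end{Prop}

\begin{proof}
We use induction on $n$. If $n=0$, then $\Gamma$ is finite and $M(\Gamma)=1$. If $n>0$, let $N_1$ be the preimage in $N$ of the torsion subgroup of $N/[N,N]$. Then $N_1$ is normal in $\Gamma$ and $N/N_1\cong\bbz^d$ with $d\ge1$. By Lemma~\ref{va}, $M(\Gamma/N_1)\le c^d$.

A finite subgroup $\Phi$ of $\Gamma/N_1$ embeds in $\Gamma/N$, so $\Phi\in\calC$. Its preimage in $\Gamma$ is an extension of $N_1$ by $\Phi$, and $N_1$ is poly-$\bbz$ of Hirsch length $n-d$. By induction this preimage has at most $c^{n-d}$ classes of maximal finite subgroups. Lemma~\ref{ext} completes the proof.
\end{proof}

We shall need two known results.

\begin{Thm}[Perelman; see {\cite[Corollary~8.1]{Le}}]\label{Perelman}
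Let $\Gamma$ be an $n$-dimensional crystallographic group. The points of $\bbr^n$ which are the only fixed point of some subgroup of $\Gamma$ form at most $2^n$ orbits.
\end{Thm}

\begin{Thm}[Minkowski; see {\cite[Theorem~1]{Serre}}]\label{Mink}
A finite $p$-subgroup of $\GL_d(\bbq)$ has order at most $p^e$, where
$$
e=\sum_{k\ge0}\left\lfloor\frac{d}{p^k(p-1)}\right\rfloor\le\frac{pd}{(p-1)^2}.
$$
\end{Thm}

\begin{Cor}\label{abelian}
Inequality \eqref{conj} holds for crystallographic groups with abelian point group.
\end{Cor}

\begin{proof}
By Proposition~\ref{red} and induction we may assume that $\Gamma$ is irreducible. If $G=1$, then $\Gamma\cong\bbz$ and $M(\Gamma)=1$. Otherwise, for $1\ne g\in G$ the fixed space $V^g$ is a proper submodule, so $V^g=0$. Hence every element of $\Gamma\setminus L$ has exactly one fixed point. So every maximal finite subgroup is non-trivial and has exactly one fixed point, and Theorem~\ref{Perelman} applies.
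\end{proof}

\section{Irreducible point groups with a Sylow direct factor}\label{Irr}

In this section and the next, $\Gamma$ is an irreducible crystallographic group of dimension $n$ whose point group has the form
$$
G=R\x P,
$$
where $p$ is an odd prime, $P$ is a non-trivial $p$-group and $p\nmid|R|$. Every subgroup of $G$ is then the product of its intersections with $R$ and $P$.

Let $z\in P$ be a central element of order $p$. The space $V^z$ is a proper submodule of $V$, so $V^z=0$. Hence on every $z$-invariant subspace $W\subset V$ the characteristic polynomial of $z$ is a power of the $p$-th cyclotomic polynomial. Thus $p-1$ divides $\dim W$, and
\begin{equation}\label{det}
|\det(I-z|_W)|=p^{\dim W/(p-1)}.
\end{equation}

\begin{Prop}\label{cyclic}
If $P$ is cyclic, then
$$
M(\Gamma)\le p^{n/(p-1)}+\frac1p\,M(\Gamma_R).
$$
If moreover $R=1$, then $M(\Gamma)\le p^{n/(p-1)}$.
\end{Prop}

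\begin{proof}
The elements of $\Gamma$ with linear part $z$ are the maps $x\mapsto zx+b+l$, where $b$ is fixed and $l\in L$. Each has exactly one fixed point. By \eqref{det} these points form $[L:(I-z)L]=p^{n/(p-1)}$ orbits under $L$. A maximal finite subgroup $F$ with $z\in\bar F$ is the stabilizer of one of them. So there are at most $p^{n/(p-1)}$ classes of such subgroups.

Let $F$ be a maximal finite subgroup with $z\notin\bar F$. Since $P$ is cyclic, $\bar F\cap P=1$, and so $F$ is a maximal finite subgroup of $\Gamma_R$. We claim that the normalizer of $F$ in $\Gamma$ lies in $\Gamma_R$. If not, the normalizer contains an element $\zeta$ with linear part $z$. This element preserves the non-empty affine subspace $\fix(F)$. As $1$ is not an eigenvalue of $z$, it fixes a point of $\fix(F)$. The stabilizer of this point properly contains $F$, a contradiction.

It follows that the $\Gamma$-class of $F$ splits into $[\Gamma:\Gamma_R]\ge p$ classes under $\Gamma_R$. This proves the first inequality. If $R=1$, such an $F$ would be trivial and its normalizer would be $\Gamma\ne\Gamma_R$. So there is no such $F$.
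\end{proof}

From now until the end of Section~\ref{Av} we assume that $P$ is \emph{not} cyclic. Since $p$ is odd, $P$ has a normal subgroup $A\cong\bbz/p\x\bbz/p$ \cite[Theorem~5.4.10]{Go}. The group $A$ meets the centre of $P$, so we may write $A=\langle z,w\rangle$ with $z$ central. The decomposition below is classical in the representation theory of nilpotent groups; see Roquette \cite{Ro}.

\begin{Lemma}\label{blocks}
For $i\in\bbz/p$ let $V_i$ be the fixed space of $wz^i$ in $V$. Then $V=\bigoplus_iV_i$, and there is an epimorphism $\chi:G\to\bbz/p$ such that $gV_i=V_{i+\chi(g)}$ for all $g\in G$. The subgroup $H=\ker\chi$ contains $R$ and $A$, and it acts irreducibly on $V_0$.
\end{Lemma}

\begin{proof}
Since $V^z=0$, the kernel of each irreducible rational representation of $A$ which occurs in $V$ is exactly one of the subgroups $\langle wz^i\rangle$. Hence $V=\bigoplus_iV_i$.

The group $A/\langle z\rangle$ is central in $P/\langle z\rangle$, and $R$ centralizes $A$. So $gwg^{-1}=wz^{\chi(g)}$ for a homomorphism $\chi:G\to\bbz/p$ which vanishes on $R$ and $A$. This gives $gV_i=V_{i+\chi(g)}$. If $\chi$ were trivial, then $V=V_i$ for some $i$ by irreducibility, and $wz^i\ne1$ would act trivially. So $\chi$ is onto. Finally, the sum of the $G$-translates of a non-zero proper $H$-submodule of $V_0$ would be a non-zero proper submodule of $V$.
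\end{proof}

We call the spaces $U_i=V_i\otimes\bbr$ the \emph{blocks}, and write
$$
\dim U_i=d=(p-1)r,\qquad n=pd.
$$
After choosing an origin we have $\bbr^n=U_0\x\cdots\x U_{p-1}$. An element $\gamma\in\Gamma$ acts through affine isomorphisms $U_i\to U_{i+\chi(\bar\gamma)}$, which we also denote by $\gamma$. Let $\pi_i:\bbr^n\to U_i$ be the projection and let $L_i=\pi_i(L)$. Then $L_i$ is a lattice in $U_i$, and $gL_i=L_{i+\chi(g)}$ for $g\in G$.

Let $\Delta$ be the group induced by $\Gamma_H$ on $U_0$. By Proposition~\ref{red} and Lemma~\ref{blocks}, $\Delta$ is an irreducible crystallographic group of dimension $d$. Its point group is $R_0\x P_0$, where $R_0$ and $P_0$ are the images of $R$ and $P\cap H$. The group $P_0$ is non-trivial, because $z$ acts non-trivially on $V_0$.

The translation lattice $L_0'$ of $\Delta$ contains $L_0$, and it can be larger. The next lemma controls both this index and the way in which $L$ glues the blocks.

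\begin{Lemma}\label{lattice}
We have $pL_0\subset L$ and $[L_0':L_0]\le p^r$.
\end{Lemma}

\begin{proof}
The element $w$ acts trivially on $U_0$ and has no non-zero fixed vector in the other blocks. Hence $I+w+\cdots+w^{p-1}=p\,\pi_0$, and so $pL_0=p\,\pi_0(L)\subset L$.

Let $v\in L_0'$, and choose $\gamma\in\Gamma_H$ which acts on $U_0$ as the translation by $v$. Choose $\zeta\in\Gamma_H$ with linear part $z$. Since $z$ is central in $G$, the commutator $\zeta\gamma\zeta^{-1}\gamma^{-1}$ lies in $L$. It acts on $U_0$ as the translation by $(z-I)v$. Thus $(z-I)L_0'\subset L_0$, and \eqref{det} gives $[L_0':L_0]\le p^r$.
\end{proof}

\section{An averaging formula for the subgroups which permute the blocks}\label{Av}

The group $G=\Gamma/L$ acts by affine maps on the torus $T=\bbr^n/L$. The projection $\pi_i$ induces a map $T\to T_i=U_i/L_i$, which we denote by the same letter. The group $H=\Gamma_H/L$ acts on $T_0$ through the epimorphism $\Gamma_H/L\to\Delta/L_0$, and $\pi_0:T\to T_0$ is $H$-equivariant. For $y\in T_0$ and $g\in P$ we put
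\begin{align*}
K_y&=\{h\in P\cap H\mid hy=y\},\\
X_y&=\{x\in T\mid \pi_0(x)=y\text{ and $x$ is fixed by an element of }P\setminus H\},\\
X_y^g&=\{x\in T\mid \pi_0(x)=y\text{ and }gx=x\}.
\end{align*}
The group $K_y$ acts on $X_y$. Also, $X_y$ is the union of the sets $X_y^g$ over the coset $\{g\in P\mid\chi(g)=1\}$.

\begin{Lemma}\label{fixed}
If $g\in P$ and $\chi(g)=1$, then $|X_y^g|\le p^d$.
\end{Lemma}

\begin{proof}
The difference $u\in\bbr^n/L$ of two points of $X_y^g$ is fixed by the linear action of $g$, and $\pi_0(u)=0$. Then
$$
\pi_i(u)=\pi_i(g^iu)=g^i\pi_0(u)=0
$$
for all $i$. Hence $u$ belongs to the finite group $L^+/L$, where $L^+=\bigoplus_iL_i$.

The kernel and the cokernel of an endomorphism of a finite abelian group have the same order. Applying this to $g-I$ on $L^+/L$, we obtain
$$
|X_y^g|\le\big|L^+/\big(L+(g-I)L^+\big)\big|.
$$
Since $L^+=\bigoplus_ig^iL_0$, the lattice $L_0$ maps onto the group on the right. By Lemma~\ref{lattice} the kernel of this map contains $pL_0$. So this group has order at most $|L_0/pL_0|=p^d$.
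\end{proof}

In particular $X_y$ is finite. The following identity is the orbit counting lemma, with the group replaced by a coset.

\begin{Prop}[Averaging formula]\label{average}
For every $y\in T_0$,
$$
|K_y\bs X_y|=\frac1{|K_y|}\sum_{g\in P,\ \chi(g)=1}|X_y^g|.
$$
\end{Prop}

\begin{proof}
Let $x\in X_y$ and let $P_x$ be its stabilizer in $P$. An element of $P_x\cap H$ fixes $\pi_0(x)=y$. So $P_x\cap H$ is the stabilizer of $x$ in $K_y$. Since $\chi(P_x)=\bbz/p$, the elements $g\in P_x$ with $\chi(g)=1$ form a coset of $P_x\cap H$. Counting the pairs $(g,x)$ in two ways, we find
\[
\sum_{g\in P,\ \chi(g)=1}|X_y^g|=\sum_{x\in X_y}|P_x\cap H|=|K_y|\cdot|K_y\bs X_y|.\qedhere
\]
\end{proof}

We can now state the main estimate. Its error term depends only on $p$ and on the dimension of a block.

\begin{Thm}\label{step}
Let $\Gamma$ be irreducible with point group $R\x P$, where $P$ is a non-cyclic $p$-group, $p$ is odd and $p\nmid|R|$. With the notation of Section~\ref{Irr},
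$$
M(\Gamma)\le M(\Gamma_H)+p^{\,p^2r/(p-1)}\,M(\Delta).
$$
If $R=1$, the second summand can be divided by $p$.
\end{Thm}

\begin{proof}
A maximal finite subgroup of $\Gamma$ which lies in $\Gamma_H$ is maximal in $\Gamma_H$. So there are at most $M(\Gamma_H)$ classes of these. It remains to count the maximal finite subgroups $F\not\subset\Gamma_H$.

Let $\Phi_1,\dots,\Phi_k$, where $k=M(\Delta)$, represent the classes of maximal finite subgroups of $\Delta$. Choose a point $\tilde y_j\in U_0$ fixed by $\Phi_j$, and let $y_j$ be its image in $T_0$. After conjugating $F$ by an element of $\Gamma_H$, we may assume that the image of $F\cap\Gamma_H$ in $\Delta$ lies in some $\Phi_j$. Choose $\tau\in F$ with $\chi(\bar\tau)=1$, and consider the point
$$
\tilde x=(\tilde y_j,\ \tau\tilde y_j,\ \dots,\ \tau^{p-1}\tilde y_j)\in U_0\x\cdots\x U_{p-1}.
$$
If $f\in F$ maps $U_i$ to $U_{i'}$, where $0\le i,i'<p$, then $\tau^{-i'}f\tau^i\in F\cap\Gamma_H$ fixes $\tilde y_j$. Hence $F$ fixes $\tilde x$, and by maximality $F$ is the stabilizer of $\tilde x$.

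The image $x$ of $\tilde x$ in $T$ is fixed by $\bar F$. Since $R\subset H$ and $\bar F\not\subset H$, we have $\bar F\cap P\not\subset H$. Thus $x\in X_{y_j}$. The $K_{y_j}$-orbit of $x$ determines the $\Gamma$-orbit of $\tilde x$, and hence the conjugacy class of $F$. By Proposition~\ref{average} and Lemma~\ref{fixed}, the number of classes of such $F$ is therefore at most
\begin{equation}\label{sum}
\sum_{j=1}^k|K_{y_j}\bs X_{y_j}|\le p^d\sum_{j=1}^k[P\cap H:K_{y_j}].
\end{equation}

The index $[P\cap H:K_{y_j}]$ is the length of the orbit of $y_j$ under the image $D$ of $P\cap H$ in $\Delta/L_0$. The group $D$ is an extension of a subgroup of $L_0'/L_0$ by $P_0$. By Lemma~\ref{lattice} and Theorem~\ref{Mink},
$$
|D|\le p^r\,|P_0|\le p^{\,r+pr/(p-1)}.
$$
Since $d+r+pr/(p-1)=p^2r/(p-1)$, the first assertion follows from \eqref{sum}.

If $R=1$, then $D=\Delta/L_0$, and the stabilizer of $y_j$ in $D$ contains an isomorphic copy of $\Phi_j$. An element of $\Delta$ with linear part $z|_{V_0}$ has a fixed point, so $\Delta$ has torsion and $\Phi_j\ne1$. The orbit of $y_j$ then has length at most $|D|/p$.
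\end{proof}

The next example shows that the subgroups we count need not have isolated fixed points, even when $\Gamma$ is irreducible and $G$ is a $p$-group. Thus Theorem~\ref{Perelman} does not cover this case.

\begin{Example}\label{nonisolated}
Let $\omega$ be a primitive fifth root of unity and let $E=\bbq(\omega)\otimes\bbr\cong\bbr^4$. Consider the maps of $E^5$ of the form
$$
(x_i)_{i\in\bbz/5}\longmapsto(\omega^{a_i}x_i+b_i)_{i\in\bbz/5},\qquad a_i\in\bbz/5,\quad b_i\in\bbz[\omega],
$$
which satisfy $b_i\equiv a_{i+1}+a_{i+2}\pmod{1-\omega}$ for all $i$. They form a group $\Gamma_0$, which is normalized by the cyclic shift of the coordinates. Let $\Gamma$ be generated by $\Gamma_0$ and this shift. Then $\Gamma$ is an irreducible crystallographic group of dimension $20$ with point group $\bbz/5\wr\bbz/5$.

Let $x_0\in E$ be arbitrary, and let $x_i=c_i/(1-\omega)$ for $1\le i\le4$, where $(c_1,\dots,c_4)=(0,-2,1,1)$. An element of $\Gamma_0$ which fixes $x$ has $b_i=(1-\omega^{a_i})x_i$. Therefore
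$$
a_{i+1}+a_{i+2}=c_ia_i\quad\text{in }\bbz/5,\qquad 1\le i\le4.
$$
The solutions of this system are the multiples of $a=(0,1,-1,1,1)$. Each of them does come from an element fixing $x$, since $a_0=0$ and $a_1+a_2=0$. So the stabilizer of $x$ in $\Gamma_0$ is a group $F$ of order $5$ which does not depend on $x_0$.

The line spanned by $a$ is not invariant under a non-trivial shift. Hence no element of $\Gamma\setminus\Gamma_0$ normalizes $F$, and $F$ is the full stabilizer of $x$ in $\Gamma$. The points $x$ considered make up the whole of $\fix(F)$. Thus $F$ is a maximal finite subgroup with a $4$-dimensional fixed space.
\end{Example}

\section{The number of maximal finite $p$-subgroups}\label{pLocal}

\begin{Thm}\label{mainP}
Let $p$ be an odd prime and let $c_p=p^{\,p^2/(p-1)^3}$. Every virtually polycyclic group $\Gamma$ of Hirsch length $n$ satisfies
$$
M_p(\Gamma)\le c_p^{\,n}.
$$
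\end{Thm}

\begin{proof}
Let $\calC$ be the class of finite $p$-groups. Write $\mu=\mu_\calC$ and $c=c_p$, and put
$$
\lambda=\frac{p^{1/(p-1)}}{c}=p^{-(2p-1)/(p-1)^3},\qquad \rho(n)=\max\{\tfrac12,\lambda^n\}.
$$
We first prove by induction on $n$ that
\begin{equation}\label{claim}
\mu(n)\le\rho(n)\,c^n.
\end{equation}
This is clear for $n=0$. Let $\Gamma$ be a crystallographic group of dimension $n>0$ whose point group $G$ is a $p$-group. Since $\rho(a)\rho(b)\le\rho(a+b)$, Proposition~\ref{red} allows us to assume that $\Gamma$ is irreducible.

If $G$ is trivial, then $M(\Gamma)=1$. If $G$ is cyclic and non-trivial, we use Proposition~\ref{cyclic}. In both cases $M(\Gamma)\le p^{n/(p-1)}=\lambda^nc^n$.

Suppose that $G$ is not cyclic, and let $H$, $\Delta$ and $d=(p-1)r$ be as in Section~\ref{Irr}. We have $n-d=(p-1)^2r$, so
$$
c^{n-d}=p^{\,p^2r/(p-1)},\qquad \lambda^{n-d}\le p^{-(2p-1)/(p-1)}<\tfrac12 .
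$$
Apply Proposition~\ref{red} to $\Gamma_H$ and the submodule $\bigoplus_{i\ne0}V_i$. By induction,
$$
M(\Gamma_H)\le M(\Delta)\,\mu(n-d)\le\tfrac12\,M(\Delta)\,c^{n-d}.
$$
Theorem~\ref{step} with $R=1$ now gives
$$
M(\Gamma)\le\Big(\frac12+\frac1p\Big)M(\Delta)\,c^{n-d}\le\frac12\Big(1+\frac2p\Big)\rho(d)\,c^n.
$$
It remains to check that $(1+2/p)\rho(d)\le1$. This is clear if $\rho(d)=\frac12$. Otherwise $\rho(d)=\lambda^d\le\lambda^{p-1}\le p^{-2/(p-1)}$, and
$$
p^{2/(p-1)}\ge1+\frac{2\log p}{p-1}\ge1+\frac2p
$$
for $p\ge3$. Hence $M(\Gamma)\le\frac12c^n$, which proves \eqref{claim}. In particular $\mu(n)\le c^n$ for all $n$.

Now let $\Gamma$ be virtually polycyclic of Hirsch length $n$. Choose a normal poly-$\bbz$ subgroup $N$ of finite index, and let $\Gamma'$ be the preimage of a Sylow $p$-subgroup of $\Gamma/N$. Every finite $p$-subgroup of $\Gamma$ has a conjugate in $\Gamma'$. Since $N$ is torsion free, every finite subgroup of $\Gamma'$ is a $p$-group. So a maximal finite $p$-subgroup of $\Gamma$ is conjugate to a maximal finite subgroup of $\Gamma'$. By Proposition~\ref{poly},
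\[
M_p(\Gamma)\le M(\Gamma')\le c^n.\qedhere
\]
\end{proof}

\begin{Cor}\label{corP}
Let $\Gamma$ be any crystallographic group of dimension $n\ge1$, and let $p\ge5$. Then $M_p(\Gamma)\le c_5^{\,n}<2^n$.
\end{Cor}

\begin{proof}
The quantity $\log c_p=\big(\frac{p}{p-1}\big)^2\cdot\frac{\log p}{p-1}$ decreases with $p$. Moreover $c_5=5^{25/64}<2$, because $5^{25}<2^{64}$.
\end{proof}

\begin{Example}\label{lower}
Let $\omega$ be a primitive $p$-th root of unity and let $\Lambda=\bbz[\omega]\rtimes\langle\omega\rangle$. This is a crystallographic group of dimension $p-1$. Its maximal finite subgroups have order $p$, and their conjugacy classes correspond to the elements of $\bbz[\omega]/(1-\omega)$. So $M_p(\Lambda)=p$. If $n=k(p-1)+m$ with $0\le m<p-1$, then $\Gamma=\Lambda^k\x\bbz^m$ has dimension $n$ and $M_p(\Gamma)=p^k$.

Let $m_p(n)$ be the largest value of $M_p$ on the crystallographic groups of dimension $n$. Together with Theorem~\ref{mainP}, this example shows that
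$$
\left\lfloor\frac n{p-1}\right\rfloor\le\log_p m_p(n)\le\Big(\frac p{p-1}\Big)^2\frac n{p-1}.
$$
The same inequalities hold for virtually polycyclic groups of Hirsch length $n$.
\end{Example}

\section{Lebedeva's conjecture for nilpotent point groups}\label{Nilp}

We now count all maximal finite subgroups. The following theorem says that a Sylow direct factor at a prime $p\ge5$ cannot cause \eqref{conj} to fail.

\begin{Thm}\label{adjoin}
Let $p\ge5$ be a prime. Let $\calC$ be a class of finite groups of order prime to $p$, closed under subgroups and quotients, such that $\mu_\calC(n)\le2^n$ for all $n$. Let $\calC'$ be the class of all groups $R\x P$, where $R\in\calC$ and $P$ is a finite $p$-group. Then $\calC'$ is closed under subgroups and quotients, and $\mu_{\calC'}(n)\le2^n$ for all $n$.
\end{Thm}

\begin{proof}
The first claim holds because $|R|$ and $|P|$ are coprime. For the second we need the inequality
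\begin{equation}\label{num}
p^{\,p^2/(p-1)}\le\tfrac38\cdot2^{(p-1)^2}.
\end{equation}
For $p=5$ it reads $5^{25/4}\le24576$, and $5^{25/4}<23365$. For $p\ge7$ we have $\log_2p\le(p-1)/2$ and $p^2/(p-1)<p+2$. So the binary logarithm of the left side is at most $(p+2)(p-1)/2\le(p-1)^2-2$, and \eqref{num} follows.

For $k\ge1$ put
$$
\theta_k=\frac{41}{80}\prod_{s=1}^{k-1}\Big(1+\big(\tfrac38\big)^s\Big).
$$
The sequence $\theta_k$ is increasing, and $\theta_k<\frac{41}{80}e^{3/5}<1$. We prove the following two statements together by induction on $n$, for all $n$-dimensional crystallographic groups $\Gamma$ with point group $R\x P\in\calC'$:
\begin{enumerate}
\item $M(\Gamma)\le2^n$;
\item if $\Gamma$ is irreducible and $P\ne1$, then $M(\Gamma)\le\theta_k2^n$, where $k=n/(p-1)$.
\end{enumerate}
If $P=1$, then (1) is our hypothesis. If $\Gamma$ is not irreducible, then (1) follows from Proposition~\ref{red} and induction. In the remaining case (1) follows from (2). So let $\Gamma$ be irreducible with $P\ne1$.

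Suppose that $P$ is cyclic. The point group of $\Gamma_R$ lies in $\calC$, so $M(\Gamma_R)\le2^n$. Since $p/2^{p-1}\le5/16$, Proposition~\ref{cyclic} gives
$$
M(\Gamma)\le p^k+\frac{2^n}p\le\Big(\frac5{16}+\frac15\Big)2^n=\theta_12^n\le\theta_k2^n.
$$

Suppose that $P$ is not cyclic, and let $H$, $\Delta$ and $d=(p-1)r$ be as in Section~\ref{Irr}. Then $k=pr$ and $n-d=(p-1)^2r$. The group $\Delta$ is irreducible, and its point group $R_0\x P_0$ lies in $\calC'$ and has $P_0\ne1$. By induction, $M(\Delta)\le\theta_r2^d$. By Proposition~\ref{red} and induction, $M(\Gamma_H)\le M(\Delta)\,2^{n-d}$. Theorem~\ref{step} and \eqref{num} now give
\begin{align*}
M(\Gamma)&\le M(\Delta)\Big(2^{n-d}+p^{\,p^2r/(p-1)}\Big)\\
&\le\theta_r\Big(1+\big(\tfrac38\big)^r\Big)2^n=\theta_{r+1}2^n\le\theta_k2^n.
\end{align*}
This proves (2).
\end{proof}

\begin{Thm}\label{mainN}
Let $\Gamma$ be an $n$-dimensional crystallographic group whose point group is nilpotent with abelian Sylow $2$- and $3$-subgroups. Then $M(\Gamma)\le2^n$.

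More generally, the same bound holds for every group $\Gamma$ with a normal poly-$\bbz$ subgroup $N$ of Hirsch length $n$ such that $\Gamma/N$ is a finite nilpotent group with abelian Sylow $2$- and $3$-subgroups.
\end{Thm}

\begin{proof}
By Corollary~\ref{abelian}, the class $\calC$ of finite abelian $\{2,3\}$-groups satisfies $\mu_\calC(n)\le2^n$ for all $n$. A finite nilpotent group is the direct product of its Sylow subgroups. Apply Theorem~\ref{adjoin} successively to the primes $p\ge5$ which divide the order of the given finite group. We obtain a class $\calC'$, closed under subgroups and quotients, which contains this group and satisfies $\mu_{\calC'}(n)\le2^n$ for all $n$. This is the first assertion. The second follows from Proposition~\ref{poly}.
\end{proof}

Starting instead from the class of all nilpotent $\{2,3\}$-groups, the same argument gives the following reduction.

\begin{Cor}
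If \eqref{conj} holds for all crystallographic groups whose point group is nilpotent of order $2^a3^b$, then it holds for all crystallographic groups with nilpotent point group.
\end{Cor}

\begin{Rmk}
In \cite{Le} the conjecture is formulated for cocompact discrete affine actions on $\bbr^n$, and in \cite{Pet} for isometric actions which need not be cocompact. A virtually polycyclic group which acts properly discontinuously on $\bbr^n$ has Hirsch length at most $n$, and a discrete group of Euclidean isometries is virtually abelian. So Theorems~\ref{mainP} and~\ref{mainN} apply to the isometric version, and to the affine version for virtually polycyclic groups.
\end{Rmk}

\begin{Rmk}
The restriction $p\ge5$ comes from the size of the error term in Theorem~\ref{step}. To reach the bound $2^n$ our induction needs $p^{p^2/(p-1)}<2^{(p-1)^2}$, and for $p=3$ the left side is $3^{9/2}>16$. For this prime Theorem~\ref{mainP} gives only $M_3(\Gamma)\le3^{9n/8}$. We do not know whether $M_2(\Gamma)\le2^n$ and $M_3(\Gamma)\le2^n$ hold for all crystallographic groups.
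\end{Rmk}

\end{document}
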